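# A short proof of Lusztig's theorem on a nonsplit Hecke algebra

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $\mathcal A=\mathbf Z[v,v^{-1}]$. The Hecke algebra of a Coxeter group with weight function $\mathcal L$ has a canonical basis $c_z=\sum_t p_{t,z}\mathcal T_t$, see [L2, 5.2]. When $\mathcal L$ is the length function of a Weyl group, the $p_{t,z}$ record stalks of intersection cohomology complexes [KL2]. For other $\mathcal L$ they can have negative coefficients.

In [L5, 3.11] Lusztig made three conjectures on the Hecke algebras attached to unipotent cuspidal representations. They recover $p_{t,z}$ from the parabolic character sheaves of [L3]. The main result of [L5] is that they hold for a group of type $B_4$ and a Levi subgroup of type $B_2$. We give a new proof of this result (Corollary 1.6) and of the full table of multiplicities [L5, 4.17] behind it (Theorem 1.5).

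The proof in [L5] cuts a variety $Z_J$ into 48 pieces, classifies the character sheaves on each, and computes restrictions to the pieces from the tables [Go] of Kazhdan–Lusztig polynomials. More recently Lusztig [L6] realized such Hecke algebras geometrically for symplectic groups of any rank, as announced in [L4, 36.16]. That work also passes through all the pieces. In addition it uses endomorphism algebras of induced cuspidal representations, and the comparison of cuspidal character sheaves with almost characters.

We treat only type $B_4$, and we use none of these tools. Only the eight pieces that occur in the statement appear. There are two new steps.

- All the Kazhdan–Lusztig data that are needed follow by hand from one identity in a Temperley–Lieb quotient (Lemma 2.4). For such quotients and their relation to cells see [GL].
- All unwanted direct summands are excluded at once by Schur's orthogonality relations (Proposition 4.2). Detecting perverse sheaves by mean squares of trace functions is a method of Katz [Ka]. Exploiting the absence of small representations is the idea of quasirandomness [Gw].

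Two steps are kept from [L5] and proved again here: purity by contraction (3.1, an argument going back to [KL2], [Sp]), and the final use of positivity (4.6).

**0.2. Notation.** Varieties are over an algebraic closure $\mathbf k$ of $\mathbf F_q$, and $|X|$ is the dimension of $X$. We follow [BBD] for $\bar{\mathbf Q}_l$-complexes. We fix $q^{1/2}$ and an isomorphism $\bar{\mathbf Q}_l\cong\mathbf C$, and write $K\langle n\rangle=K[n](n/2)$. Intersection cohomology complexes are normalized to be perverse and pure of weight $0$. Simplicity and direct sums are understood over $\mathbf k$ unless we say otherwise. We may replace $q$ by a power of $q$. We write ${}^gP=gPg^{-1}$, and $U_P$ is the unipotent radical of $P$.

## 1. The variety $Z_J$ and the sheaves $C_z^\sharp$

**1.1.** Let $G$ be a connected reductive group, split over $\mathbf F_q$, whose Weyl group $W$ has type $B_4$. Number the simple reflections so that $s_1s_2$ has order $4$ and $s_2s_3$, $s_3s_4$ have order $3$. Elements of $W$ are written as words in $1,2,3,4$, the unit is $\emptyset$, and $l$ is the length. Let $J=\{1,2\}$. The longest element of $W_J$ is $\omega_J=1212$.

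The group $N_J=\{w\in W;\ wJw^{-1}=J\}$ is dihedral of order $8$, with generators
$$e=4,\qquad f=32123 .$$
It centralizes $W_J$. Lengths add in reduced words in $e,f$, and in products $tx$ with $t\in N_J$, $x\in W_J$. Let $\mathcal L$ be the weight function on $N_J$ with $\mathcal L(e)=1$, $\mathcal L(f)=3$. Let $p_{t,z}$ be the polynomials of 0.1 for $(N_J,\mathcal L)$, and let $\le$ be the Bruhat order of $N_J$. Let $\nu(t)$ be the number of letters $f$ in a reduced word for $t\in N_J$.

**1.2.** Let $\mathcal B$ be the variety of Borel subgroups. Let $\mathcal O_y\subset\mathcal B^2$ be the orbit of pairs in relative position $y\in W$, and let $\mathbf I_y$ be the intersection cohomology complex of its closure. Let $\mathcal P_J$ be the variety of parabolic subgroups of type $J$, and let $B_J\in\mathcal P_J$ be the one containing $B\in\mathcal B$. We write $L$ for a Levi subgroup of a member of $\mathcal P_J$. Its flag variety $\mathcal B_L$ has dimension $4$. Following [L3], put
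$$Z_J=\{(P,P',gU_P);\ P\in\mathcal P_J,\ g\in G,\ P'={}^gP\},$$
$$\mathcal B^2_J=\{(B,B',gU_{B_J});\ B\in\mathcal B,\ g\in G,\ B'={}^gB\}.$$
We have $G$-equivariant maps
$$\mathcal B^2\xleftarrow{\ c\ }\mathcal B^2_J\xrightarrow{\ \pi\ }Z_J\xrightarrow{\ \varpi\ }\mathcal P_J^2 .$$
Here $c$ and $\varpi$ send a triple to $(B',B)$ and $(P',P)$, and $\pi$ replaces $B,B'$ by $B_J,B'_J$. The maps $c,\varpi$ are smooth, with connected fibres of dimensions $|L|-4$ and $|L|$. The map $\pi$ is projective. Hence
$$K_y=\pi_!c^*\mathbf I_y\langle|L|-4\rangle$$
is pure of weight $0$.

For $t\in N_J$ let $Y_t\subset\mathcal P_J^2$ be the orbit of pairs in relative position $t$. Put $Z_t=\varpi^{-1}(Y_t)$. This is the piece ${}^tZ_J$ of [L5].

**1.3.** For $x\in W_J$, take the intersection cohomology complex of the closure of
$$\{(\mathfrak b,g)\in\mathcal B_L\times L;\ \mathrm{pos}({}^g\mathfrak b,\mathfrak b)=x\},$$
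and let $K^L_x$ be its direct image on $L$. The complex $K^L_{\omega_J}$ is a sum of shifts of the constant sheaf. Let $\mathcal U=\{1,121,2,212\}$.

The theorem concerns a set $\mathcal C=\{\rho,\sigma,\sigma',\theta\}$ of four distinct nonconstant unipotent character sheaves on $L$. As in [L5, 4.2], they are characterized by the following case of the multiplicity formula [L1, 14.11, 23.1]. Put
$$\Delta_1=\{\rho,\sigma\},\quad\Delta_{121}=\{\sigma',\theta\},\quad\Delta_2=\{\rho,\sigma'\},\quad\Delta_{212}=\{\sigma,\theta\}.$$

(a) *For $u\in\mathcal U$, $K^L_u$ is the direct sum of $\bigoplus_{C\in\Delta_u}(C\langle1\rangle\oplus C\langle-1\rangle)$ and shifts of the constant sheaf.*

Let $\Gamma$ be the group of order $4$ generated by the permutations
$$\alpha=(\rho\ \sigma)(\sigma'\ \theta),\qquad\beta=(\rho\ \sigma')(\sigma\ \theta).$$
It acts on $\mathcal U$ by $\gamma\Delta_u=\Delta_{\gamma u}$. On $\mathcal U$, $\alpha$ is the transposition of $2$ and $212$, and $\beta$ is the transposition of $1$ and $121$.

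**1.4.** Let $t\in N_J$ and $(P',P)\in Y_t$. Then $P,P'$ have a common Levi subgroup $L$. For Borel subgroups $B\subset P$, $B'\subset P'$ we have

(a) $\mathrm{pos}(B',B)=t\,\mathrm{pos}(B'\cap L,B\cap L)$.

The fibre of $\varpi$ at $(P',P)$ is the $L$-coset $D=\{g\in G;\ {}^gP=P',\ {}^gL=L\}$. The Dynkin diagram of $L$ has no nontrivial automorphism, so some $g_0\in D$ acts trivially on $\mathcal B_L$. We identify $D=g_0L$ with $L$. By (a) and base change, $K_{tx}|_D=K^L_x\langle|Y_t|\rangle$ for $x\in W_J$.

In particular, each $C\in\mathcal C$ is equivariant for the connected stabilizer $P\cap P'$. So there is a unique $G$-equivariant simple perverse sheaf $C_t$ on $Z_t$ with $C_t|_D=C\langle|Y_t|\rangle$. Let $C_t^\sharp$ be its intermediate extension to $Z_J$. Let $1_t$ be the constant perverse sheaf on $Z_t$.

For a complex $K$ on $Z_J$ put
$$\chi_t(K)=\sum_{j,A}\,[\,{}^pH^j(K|_{Z_t}):A\,]\,v^jA .$$
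This lies in the free $\mathcal A$-module on the simple perverse sheaves $A$ on $Z_t$. When $K|_{Z_t}$ is pure of weight $0$, it agrees with the $\chi_t$ defined by weights in [L5, 3.6]. We write $\sim$ for congruence modulo $\mathcal A1_t$. By 1.3,

(b) $\chi_t(K_{tu})\sim(v+v^{-1})\sum_{C\in\Delta_u}C_t$ for $u\in\mathcal U$, and $\chi_t(K_{t\omega_J})\sim0$.

For $t,z\in N_J$ define $\Pi_{t,z}\in\mathcal A[\Gamma]$ as follows. It is $0$ unless $t\le z$, in which case
$$\Pi_{t,z}=v^{\mathcal L(t)-\mathcal L(z)}\alpha^{\nu(t)+\nu(z)}\cdot
\begin{cases}1+v^2&\text{if }z=efe,\ t\in\{\emptyset,e\},\\
1+v^2\beta&\text{if }z=fef,\ t\in\{\emptyset,f\},\\
1&\text{otherwise.}\end{cases}$$

**Theorem 1.5.** *Let $t,z\in N_J$ and $C\in\mathcal C$. Then $C_z^\sharp|_{Z_t}$ is pure of weight $0$, and*
$$\chi_t(C_z^\sharp)\sim(\Pi_{t,z}C)_t .$$

Here $C\mapsto C_t$ is extended $\mathcal A$-linearly. Written out case by case, this is the table [L5, 4.17]. The proof is completed in 4.6.

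**Corollary 1.6.** *Let $t,z\in N_J$.*

(a) *We have*
$$\chi_t(\rho_z^\sharp)-\chi_t(\sigma_z^\sharp)-\chi_t(\sigma_z'^{\,\sharp})+\chi_t(\theta_z^\sharp)\sim(-1)^{\nu(t)+\nu(z)}p_{t,z}\,(\rho_t-\sigma_t-\sigma'_t+\theta_t).$$

(b) *If $t\le z$, the $4\times4$ matrix of the coefficients of $C'_t$ in $\chi_t(C_z^\sharp)$, for $C,C'\in\mathcal C$, is invertible over $\mathbf Q(v)$.*

*Thus Conjectures 1, 2, 3 of* [L5, 3.11] *hold in this case.*

Both $\alpha$ and $\beta$ act on $\rho-\sigma-\sigma'+\theta$ by $-1$. The canonical basis for $(N_J,\mathcal L)$ is given by (see [L2, 7.6])
$$c_e=\mathcal T_e+v^{-1},\quad c_f=\mathcal T_f+v^{-3},\quad c_{ef}=c_ec_f,\quad c_{fe}=c_fc_e,\quad c_{efe}=c_ec_fc_e,$$
$$c_{fef}=c_fc_ec_f-(v^2+v^{-2})c_f,\qquad c_{efef}=\sum_tv^{\mathcal L(t)-8}\mathcal T_t .$$
So $p_{t,z}$ is the value of $\Pi_{t,z}$ at $\alpha=1$, $\beta=-1$, which gives (a). For $t\le z$ the eigenvalues of $\Pi_{t,z}$ have the form $\pm v^k$ or $\pm v^k(1\pm v^2)$, which gives (b). ∎

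## 2. A computation in the Hecke algebra of $W$

**2.1.** Let $H$ be the Hecke algebra of $W$ over $\mathcal A$, with standard basis $T_w$ and $(T_i-v)(T_i+v^{-1})=0$. Let $b_y=\sum_xh_{x,y}T_x$ be its Kazhdan–Lusztig basis, so that $b_i=T_i+v^{-1}$. We have $h_{y,y}=1$. For $x\neq y$, $h_{x,y}$ lies in $v^{-1}\mathbf Z[v^{-1}]$ and involves only exponents of the parity of $l(y)-l(x)$.

Let $W_3=\langle s_1,s_2,s_3\rangle$, and let $H_J\subset H_3$ be the subalgebras of $H$ belonging to $W_J\subset W_3$. For $t\in N_J$, $T_t$ commutes with $H_J$. Define a map of $H_J$-bimodules $\mathrm{pr}_t:H\to H_J$ by $T_{tx}\mapsto T_x$ for $x\in W_J$, and $T_w\mapsto0$ for $w\notin tW_J$. Let $M=\bigoplus_{u\in\mathcal U}\mathcal Ab_u$, with $\Gamma$ acting by $\gamma b_u=b_{\gamma u}$.

**Proposition 2.2.** *For $t,z\in N_J$ and $u\in\mathcal U$ we have $\mathrm{pr}_t(b_{zu})\in\Pi_{t,z}b_u+\mathcal Ab_{\omega_J}$.*

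The proof occupies the rest of this section. The word $u$ begins and ends with the same letter $s$, which is a left and right descent of $zu$. So $T_s$ acts by $v$ on both sides of $b_{zu}$, and hence of $\mathrm{pr}_t(b_{zu})$. Therefore $\mathrm{pr}_t(b_{zu})\in M+\mathcal Ab_{\omega_J}$, and it remains to find the component in $M$.

**2.3.** We use the following standard properties of the $a$-function of a Weyl group [L2, 8.6, 13.8, 14.2, §15].

- If $b_x$ appears in an element of $Hb_y$, then $a(x)\ge a(y)$. If equality holds, $x$ and $y$ have the same right descents. The same is true with left and right exchanged.
- On the longest element of a standard parabolic subgroup, $a$ equals the length.

Thus $\mathcal I_k=\mathrm{span}\{b_w;\ a(w)\ge k\}$ is a two-sided ideal. If $u\in\mathcal U$ ends in $s$, then $u$ and $4u$ lie in the left cells of $s$ and $4s$. So $a(u)=1$ and $a(4u)=2$.

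Write $\equiv$ for congruence modulo $\mathcal I_3$. This ideal contains $b_{232}$, $b_{343}$, $b_{1212}$, so
$$b_2b_3b_2\equiv b_2,\quad b_3b_2b_3\equiv b_3,\quad b_4b_3b_4\equiv b_4,\quad(b_1b_2)^2\equiv2b_1b_2,\quad(b_2b_1)^2\equiv2b_2b_1 .$$
We also have $b_{121}=b_1b_2b_1-b_1$ and $b_{212}=b_2b_1b_2-b_2$.

**Lemma 2.4.** *For $u\in\mathcal U$ there is $R_u\in H_3\cap\mathcal I_2$ such that*
$$T_fb_u\equiv-v^{-3}b_{\beta u}+v^{-2}R_u,\qquad b_4R_ub_4\equiv b_4(b_{\beta u}+b_{\alpha\beta u}).$$

Expanding the product gives, for $i\ne j$,
$$T_jT_ib_j=(b_jb_ib_j-b_j)-v^{-1}b_ib_j.\tag{a}$$

Let $u=2$. Applying (a) twice,
$$T_fb_2=T_3T_2T_1(T_2T_3b_2)\equiv-v^{-1}(T_3T_2b_3)T_1b_2\equiv v^{-2}b_2b_3T_1b_2\equiv-v^{-3}b_2+v^{-2}b_2b_1b_3b_2 .$$
Take $R_2=b_2b_1b_3b_2$. Then $b_4R_2b_4\equiv b_4b_2b_1b_2=b_4(b_2+b_{212})$.

Let $u=1$. By (a) and $b_2b_{121}\equiv b_2b_1$, we have
$$T_2T_1T_2b_1=T_2(b_{121}-v^{-1}b_2b_1)\equiv-v^{-1}b_{121}.$$
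Moreover $b_3b_{121}b_3=b_1b_3b_2b_3b_1-b_1b_3^2\equiv b_1^2b_3-b_1b_3^2=0$. Hence
$$T_fb_1=T_3(T_2T_1T_2b_1)T_3\equiv-v^{-1}T_3b_{121}T_3\equiv-v^{-3}b_{121}+v^{-2}(b_3b_{121}+b_{121}b_3).$$
Take $R_1=b_3b_{121}+b_{121}b_3$. Then $b_4R_1b_4\equiv2b_4b_{121}$.

Both $R_1$ and $R_2$ lie in the ideal of $H_3$ generated by $b_1b_3=b_{13}\in\mathcal I_2$.

Modulo $\mathcal I_3$, left multiplication by $b_1b_2-1$ exchanges $b_1$ and $b_{121}$, and left multiplication by $b_2b_1-1$ exchanges $b_2$ and $b_{212}$. These two elements commute with $T_f$ and $b_4$. Multiplying the formulas for $u=1,2$ by them gives the formulas for $u=121,212$. ∎

**2.5.** For $x\in\{\emptyset,e\}$ define $\lambda_x:H\to M$ by $b_{xu}\mapsto b_u$ for $u\in\mathcal U$, sending all other $b_w$ to $0$. For $t\in N_J$ define an endomorphism $\Lambda_{x,t}$ of $M$ by $b_u\mapsto\lambda_x(T_tb_u)$.

The map $\lambda_\emptyset$ kills $\mathcal I_2$. Modulo $\mathcal I_2$, we have $T_eb_u=-v^{-1}b_u$, and $T_fb_u=-v^{-3}b_{\beta u}$ by 2.4. Hence
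$$\Lambda_{\emptyset,t}=(-1)^{l(t)}v^{-\mathcal L(t)}\beta^{\nu(t)}.\tag{a}$$

The map $\lambda_e$ kills $\mathcal I_3$. It also kills $Hb_w$ and $b_wH$ whenever $w\in W_3$ and $a(w)\ge2$. Indeed, if $b_{4u}$ appeared there, then $a(w)=a(4u)$, so $s_4$ would be a descent of $w$ by 2.3. In particular $\lambda_e$ kills $HR_u$ and $R_uH$.

Now $T_tT_fb_u=T_t(T_fb_u)$ and $T_fT_tb_u=(T_fb_u)T_t$. So 2.4 gives
$$\Lambda_{e,t'}=-v^{-3}\Lambda_{e,t}\,\beta\qquad\text{if }t'\in\{tf,ft\}\text{ and }t'>t.$$
Clearly $\Lambda_{e,\emptyset}=0$ and $\Lambda_{e,e}=1$. Finally,
$$T_{efe}b_u=T_4(T_fb_u)T_4\equiv-v^{-3}T_4^2b_{\beta u}+v^{-2}T_4R_uT_4 .$$
Here $T_4^2=(v-v^{-1})b_4+v^{-2}$ and $\lambda_e(T_4R_uT_4)=\lambda_e(b_4R_ub_4)$. Therefore
$$\Lambda_{e,efe}=-v^{-3}(v-v^{-1})\beta+v^{-2}(\beta+\alpha\beta)=v^{-4}\beta(1+v^2\alpha).$$
Altogether,
$$\begin{array}{c|cccccc}
t&\emptyset,\ f&e&ef,\ fe&fef&efe&efef\\ \hline
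\Lambda_{e,t}&0&1&-v^{-3}\beta&v^{-6}&v^{-4}\beta(1+v^2\alpha)&-v^{-7}(1+v^2\alpha)
\end{array}\tag{b}$$

**2.6.** We prove 2.2 for $z=f,\ fef,\ efef$. Write $[b_y:h]$ for the coefficient of $b_y$ in $h\in H$. In a Weyl group with longest element $\omega$, the inversion formula [KL1, 3.1] reads
$$h_{x,y}=(-1)^{l(x)+l(y)}[b_{\omega y}:T_{\omega x}].$$

Let $W'$ be $W$ or $W_3$. Its longest element is $z_0\omega_J$, where $z_0=efef$ or $z_0=f$ respectively. Let $t,z\in N_J\cap W'$ and $u,u'\in\mathcal U$. Apply the inversion formula in $W_J$ and in $W'$. Since $l(u)$ and $l(u')$ are odd, we get
$$\begin{aligned}
[b_{u'}:\mathrm{pr}_t(b_{zu})]&=\sum_{x\in W_J}(-1)^{l(x)+l(u')}h_{\omega_Jx,\omega_Ju'}\,h_{tx,zu}\\
&=(-1)^{l(t)+l(z)}\sum_{x\in W_J}h_{\omega_Jx,\omega_Ju'}\,[b_{z_0z\omega_Ju}:T_{z_0t}T_{\omega_Jx}]\\
&=(-1)^{l(t)+l(z)}\,[b_{z_0z\omega_Ju}:T_{z_0t}b_{\omega_Ju'}].
\end{aligned}$$
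The permutation $u\mapsto\omega_Ju$ of $\mathcal U$ conjugates $\alpha$ to $\beta$, and the elements of $\Gamma$ act on $M$ by symmetric matrices. Thus, if $z_0z\in\{\emptyset,e\}$, the component of $\mathrm{pr}_t(b_{zu})$ in $M$ is
$$(-1)^{l(t)+l(z)}\Lambda'_{z_0z,\,z_0t}\,b_u,$$
where the prime means that $\alpha$ and $\beta$ are exchanged.

For $z=z_0$, 2.5(a) shows that this operator is $v^{\mathcal L(t)-\mathcal L(z)}\alpha^{\nu(t)+\nu(z)}=\Pi_{t,z}$. This settles $z=efef$. It also settles $z=f$, because $b_{fu}\in H_3$.

For $z=fef$ take $W'=W$, so that $z_0z=e$. As $z_0t$ runs through the columns of 2.5(b), $t$ takes the values
$$efef,\ efe;\qquad fef;\qquad fe,\ ef;\qquad e;\qquad f;\qquad\emptyset .$$
The corresponding operators are
$$0;\qquad1;\qquad v^{-3}\alpha;\qquad v^{-6};\qquad v^{-4}\alpha(1+v^2\beta);\qquad v^{-7}(1+v^2\beta).$$
These are the $\Pi_{t,fef}$.

**2.7.** We prove 2.2 for the other five values of $z$. The case $z=\emptyset$ is trivial. We claim that
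$$b_{eu}=b_4b_u,\qquad b_{efu}=b_4b_{fu},\qquad b_{feu}=b_{fu}b_4,\qquad b_{efeu}=b_4b_{fu}b_4 .\tag{a}$$
The right-hand sides are bar invariant. So it suffices to see that their coefficients in the basis $(T_w)$ lie in $v^{-1}\mathbf Z[v^{-1}]$, apart from the leading term. This is clear for the first three, since $b_u,b_{fu}\in H_3$.

For the fourth, note that $x\in W_3-W_J$ does not commute with $s_4$. Hence $l(4x4)=l(x)+2$, and
$$b_4T_xb_4=T_{4x4}+v^{-1}(T_{4x}+T_{x4})+v^{-2}T_x .$$
The part of $b_{fu}$ in $H_J$ is $v^{-3}b_{\alpha u}+h_{\omega_J,fu}b_{\omega_J}$, by 2.6. Here $h_{\omega_J,fu}\in v^{-2}\mathbf Z[v^{-1}]$, because $l(fu)$ is even and greater than $4$. Multiplying this part on both sides by $b_4$ amounts to multiplying it once by $(v+v^{-1})b_4$, so all exponents remain negative. This proves (a).

The projection $\sum_tT_t\,\mathrm{pr}_t$ commutes with multiplication by $b_4$ on either side, since $s_4$ lies in the group $N_JW_J$. Ignoring multiples of the elements $T_tb_{\omega_J}$, it sends $b_{fu}$ to $T_fb_u+v^{-3}b_{\alpha u}$. So it sends the four elements in (a) to
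$$b_4b_u,\qquad b_4T_fb_u+v^{-3}b_4b_{\alpha u},\qquad T_fb_4b_u+v^{-3}b_4b_{\alpha u},\qquad b_4T_fb_4b_u+(v^{-2}+v^{-4})b_4b_{\alpha u}.$$
Substituting $b_4=T_e+v^{-1}$ gives the operators $\Pi_{t,z}$. Proposition 2.2 is proved. ∎

## 3. Purity

**Proposition 3.1.** *Let $y\in W$ and $t\in N_J$. Then $K_y|_{Z_t}$ is pure of weight $0$. If $\mathrm{pr}_t(b_y)=\sum_{x\in W_J}m_xb_x$, then $\chi_t(K_y)=\sum_xm_x\chi_t(K_{tx})$.*

Let $X_t=\bigcup_{x\in W_J}\mathcal O_{tx}$. This is the inverse image of $Y_t$ in $\mathcal B^2$. We first show that $\mathbf I_y|_{X_t}$ is pure of weight $0$.

Fix a split maximal torus in a Borel subgroup $B_0$. Let $P_0=(B_0)_J$, and let $U^-$ be the unipotent radical of the opposite parabolic subgroup. Let $\mathbf I$ be the restriction of $\mathbf I_y$ to $\{B_0\}\times\mathcal B=G/B_0$. It is pure of weight $0$ and $B_0$-equivariant. Let $i$ be the inclusion of $X'=tP_0/B_0$ in $G/B_0$. The action map $G\times X'\to X_t$ is smooth and surjective, so it suffices to show that $i^*\mathbf I$ is pure of weight $0$.

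The open set $tU^-P_0/B_0\cong U^-\times X'$ is a trivial vector bundle $\mathrm p$ over $X'$. A suitable cocharacter of the torus fixes $X'$ pointwise and acts on the fibres with positive weights. In this situation the contraction lemma ([Sp], [Br, Lemma 6]) states that an equivariant complex has the same restriction to the zero section as direct image under $\mathrm p$. So $i^*\mathbf I\cong\mathrm p_*\mathbf I$. The left side has weights $\le0$ and the right side has weights $\ge0$. This proves the purity of $\mathbf I_y|_{X_t}$.

Being pure and $G$-equivariant, $\mathbf I_y|_{X_t}$ is a direct sum of shifts of the complexes $\mathbf I_{tx}|_{X_t}$, $x\in W_J$. By [KL2] its stalks are recorded by $\mathrm{pr}_t(b_y)$. By 1.4(a) those of $\mathbf I_{tx}|_{X_t}$ are recorded by $b_x$. Hence $(\mathbf I_{tx}|_{X_t})[-j]$ occurs with multiplicity equal to the coefficient of $v^j$ in $m_x$.

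Since $\pi^{-1}(Z_t)=c^{-1}(X_t)$, both assertions follow by applying $\pi_!c^*$, with $c$ smooth and $\pi$ proper. ∎

**3.2.** Combining 3.1, 2.2 and 1.4(b), we obtain for $t,z\in N_J$ and $u\in\mathcal U$:
$$\chi_t(K_{zu})\sim(v+v^{-1})\sum_{C\in\Delta_u}(\Pi_{t,z}C)_t .\tag{a}$$

## 4. The direct summands of $K_{zu}$

**4.1.** For each $G$-orbit $Y$ in $\mathcal P_J^2$, the complex $\varpi^*\mathrm{IC}(\bar Y)\langle|L|\rangle$ is a simple perverse sheaf on $Z_J$. We call these sheaves *basic*. A basic sheaf $A$ has constant cohomology sheaves on $Z_t$, so $\chi_t(A)\sim0$.

Fix $z\in N_J$ and $u\in\mathcal U$, and put $y=zu$, $K=K_y$. We use the decomposition and relative hard Lefschetz theorems [BBD, 5.3.8, 5.4.10] with the splitting criterion of [De]. After enlarging $q$, they give a decomposition over $\mathbf F_q$,
$$K\cong\bigoplus_{A,j}V_{A,j}\otimes A[-j],\qquad\dim V_{A,j}=\dim V_{A,-j}.\tag{a}$$
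The $A$ are pairwise nonisomorphic simple perverse sheaves, pure of weight $0$. The multiplicity space $V_{A,j}$ is pure of weight $j$. We show:

(b) *Each $A$ that occurs in $K$ has $V_{A,j}\ne0$ for some $j\ge1$.*

Let $s$ be the first and last letter of $u$. Since $sy<y$ and $ys<y$, the complex $\mathbf I_y$ is an inverse image from the square of the variety of parabolic subgroups of type $\{s\}$. Replacing $B,B'$ by the parabolic subgroups of that type which contain them factors $\pi$ through a $\mathbf P^1$-bundle. The complex $c^*\mathbf I_y$ comes from the base of this bundle. Hence $K\cong K'\oplus K'[-2]$ for some $K'$, and each $A$ occurs in at least two degrees. Now (b) follows from the symmetry in (a).

**Proposition 4.2.** *$K_{zu}$ is the direct sum of $\bigoplus_{C\in\Delta_u}(C_z^\sharp[1]\oplus C_z^\sharp[-1])$ and shifts of basic sheaves.*

The complex $K$ is supported on the closure of $Z_z$, in which $Z_z$ is open. So a summand $A$ with $A|_{Z_z}\ne0$ is the intermediate extension of $A|_{Z_z}$. By 1.4(b), these summands are the $C_z^\sharp$ with the stated multiplicities, together with the basic sheaf that extends $1_z$. It remains to show:

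(a) *If $A$ occurs in $K$ and $A|_{Z_z}=0$, then $A$ is basic.*

We prove this in 4.5, using trace functions over $\mathbf F_Q$, where $Q=q^r$ and $r\to\infty$.

**Lemma 4.3.** *Let $X=\mathcal B_L(\mathbf F_Q)$ and let $k:X\times X\to\mathbf C$. Define $\psi(g)=\sum_{x\in X}k(gx,x)$ for $g\in L(\mathbf F_Q)$, and let $\psi_0$ be the mean of $\psi$. Then the mean of $|\psi-\psi_0|^2$ is at most $50\,Q^{-3}\sum_{x',x}|k(x',x)|^2$.*

The permutation module $\mathbf C[X]$ is the orthogonal sum of the trivial module and five irreducible modules $E_i$. Their dimensions are $\frac12Q(Q+1)^2$ (twice), $\frac12Q(Q^2+1)$ (twice) and $Q^4$, see [Ca, 13.5]. All of them are at least $Q^3/2$.

We have $\psi(g)=\mathrm{tr}(\kappa g)$ for an operator $\kappa$ on $\mathbf C[X]$ whose Hilbert–Schmidt norm satisfies $\|\kappa\|^2=\sum|k|^2$. Let $\kappa_i$ be its diagonal block on $E_i$. Then
$$\psi(g)-\psi_0=\sum_{i=1}^5\mathrm{tr}(\kappa_ig,E_i).$$
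By Schur's orthogonality relations, the $i$-th term has mean square $\|\kappa_i\|^2/\dim E_i\le2Q^{-3}\|\kappa\|^2$. The triangle inequality completes the proof. ∎

**4.4.** Write $\phi_E$ for the Frobenius trace function of a complex $E$ on the $\mathbf F_Q$-points of its variety. Give the functions on $Z_J(\mathbf F_Q)$ the inner product $(\phi,\phi')=\sum_\xi\phi(\xi)\overline{\phi'(\xi)}$.

Let $\mathcal N$ be the span of the characteristic functions of the sets $\varpi^{-1}(Y)$, where $Y$ runs over the $G$-orbits in $\mathcal P_J^2$. Let $\phi^\perp$ be the component of $\phi$ orthogonal to $\mathcal N$. Each $Y(\mathbf F_Q)$ is a single $G(\mathbf F_Q)$-orbit and $\phi_K$ is invariant. So $\phi_K^\perp$ is obtained from $\phi_K$ by subtracting its mean on each fibre of $\varpi$. We show:
$$\sum_{\xi}|\phi_K^\perp(\xi)|^2=O(Q),\qquad\sum_{\xi\notin Z_z}|\phi_K^\perp(\xi)|^2=O(1).\tag{a}$$

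Fix a rational point $(P',P)$ of $\mathcal P_J^2$, a rational Levi subgroup $L$ of $P$, and $g_1\in G(\mathbf F_Q)$ with ${}^{g_1}P=P'$. The rational points of the fibre are the cosets $g_1gU_P$ with $g\in L(\mathbf F_Q)$. At such a point the trace formula gives
$$\phi_K=\pm Q^{(4-|L|)/2}\sum_{B\subset P}\phi_{\mathbf I_y}({}^{g_1g}B,B),$$
with a sign independent of $g$. The group $L(\mathbf F_Q)$ has at most $Q^{|L|}$ elements. So by 4.3,
$$\sum_{\varpi(\xi)=(P',P)}|\phi_K^\perp(\xi)|^2\le50\,Q\sum_{B'\subset P',\,B\subset P}|\phi_{\mathbf I_y}(B',B)|^2.\tag{b}$$

By [KL2], $\phi_{\mathbf I_y}$ equals $\pm Q^{-|\mathcal O_x|/2}h_{x,y}(Q^{1/2})$ on $\mathcal O_x$. Hence the sum of $|\phi_{\mathbf I_y}|^2$ over $\mathcal O_x$ is $O(1)$ for $x=y$, and $O(Q^{-1})$ for $x\ne y$. The orbit $\mathcal O_y$ lies over $Y_z$. Summing (b) first over all $(P',P)$, and then over those outside $Y_z$, gives (a).

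**4.5.** We prove 4.2(a). We use the following consequence of Deligne's theorem on weights [Ka, Theorem 1.7.2]. If $A,A'$ belong to a finite family of pairwise nonisomorphic simple perverse sheaves, defined over $\mathbf F_q$ and pure of weight $0$, then
$$(\phi_A,\phi_{A'})=\delta_{A,A'}+o(1).$$

Let $\Sigma$ be the set of nonbasic $A$ that occur in $K$. Apply the statement above to $\Sigma$ together with the basic sheaves. The trace functions of the basic sheaves lie in $\mathcal N$, and there are $\dim\mathcal N$ of them. So they form a basis of $\mathcal N$ whose Gram matrix tends to the identity. It follows that $\|\phi_A-\phi_A^\perp\|=o(1)$ for $A\in\Sigma$. Hence
$$(\phi_A^\perp,\phi_{A'}^\perp)=\delta_{A,A'}+o(1)\qquad(A,A'\in\Sigma).\tag{a}$$

By 4.1(a), with $F$ the Frobenius,
$$\phi_K^\perp=\sum_{A\in\Sigma}\mu_A\phi_A^\perp,\qquad\mu_A=\sum_j(-1)^j\,\mathrm{tr}(F^r,V_{A,j}).$$
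By (a) and the first estimate in 4.4(a), every $\mu_A$ is $O(Q^{1/2})$.

Suppose now that $A\in\Sigma$ and $A|_{Z_z}=0$. Then $\phi_A^\perp$ vanishes on $Z_z$. The second estimate in 4.4(a) and the Cauchy–Schwarz inequality give $(\phi_K^\perp,\phi_A^\perp)=O(1)$. Using (a) again, we get
$$\mu_A=(\phi_K^\perp,\phi_A^\perp)+o(Q^{1/2})=o(Q^{1/2}).\tag{b}$$

Let $j$ be maximal with $V_{A,j}\ne0$. By 4.1(b), $j\ge1$. We have
$$Q^{-j/2}\mu_A=\pm(\zeta_1^r+\dots+\zeta_d^r)+o(1),$$
where $d\ge1$ and all $|\zeta_i|=1$. The Cesàro means of $|\zeta_1^r+\dots+\zeta_d^r|^2$ tend to a limit $\ge d$. So $Q^{-j/2}\mu_A$ does not tend to $0$, which contradicts (b). Proposition 4.2 is proved. ∎

**4.6.** We prove Theorem 1.5. Let $t,z\in N_J$. Each $C\in\mathcal C$ lies in some $\Delta_u$, so $C_z^\sharp$ occurs in the decomposition 4.1(a) of $K_{zu}$. That decomposition is defined over $\mathbf F_q$, and $K_{zu}|_{Z_t}$ is pure of weight $0$ by 3.1. Hence $C_z^\sharp|_{Z_t}$ is pure of weight $0$.

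Apply $\chi_t$ to 4.2, compare with 3.2(a), and cancel $v+v^{-1}$. This gives
$$\sum_{C\in\Delta_u}\chi_t(C_z^\sharp)\sim\sum_{C\in\Delta_u}(\Pi_{t,z}C)_t\qquad(u\in\mathcal U).$$
Fix $j$. Let $n(C)$ be the coefficient of $v^j$ in $\chi_t(C_z^\sharp)$, with $1_t$ omitted. It is a combination of simple perverse sheaves with coefficients in $\mathbf N$. The coefficient $\gamma$ of $v^j$ in $\Pi_{t,z}$ is either $0$ or an element of $\Gamma$, and
$$\sum_{C\in\Delta_u}n(C)=\sum_{C\in\Delta_u}(\gamma C)_t\qquad(u\in\mathcal U).\tag{a}$$

If $\gamma=0$, then every $n(C)$ is $0$. Suppose $\gamma\in\Gamma$. Each $C$ is the only common element of two of the sets $\Delta_u$. The two corresponding equations (a) force $n(C)$ to be $0$ or $(\gamma C)_t$. Equation (a) then excludes $0$. In both cases $n(C)=(\gamma C)_t$, and Theorem 1.5 follows. ∎

*Remark.* The counterpart of 4.2 in [L5] is 4.15. It allows as summands the intersection cohomology complexes of the closures of arbitrary pieces, and discards them by means of [L5, 3.10]. Part (b) of that proposition is stated without proof. It needs a restriction on the piece, since the complex considered there is an inverse image under $\varpi$ and so has only basic summands. Proposition 4.2 shows that the nonbasic complexes of this kind never occur in $K_{zu}$.
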